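\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\e{\varepsilon}
\def\RR{\mathcal{R}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Yamabe flow with prescribed scalar curvature]{Convergence of the Yamabe flow with prescribed scalar curvature in dimensions six and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the prescribed scalar curvature flow on a closed manifold of negative scalar curvature, with arbitrary initial data. We give a condition on the critical points of the prescribed function under which the flow converges unless its volume tends to infinity, and we show that the condition is sharp. For a radial maximum and $7\le n\le10$, the critical order of flatness is $(n-2)^2/(n+2)$. For functions at the border of solvability, no condition is needed up to dimension nine.
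\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$ with scalar curvature $R_0<0$, and let $f\in C^\infty(M)$. Put
$$c_n=4\tfrac{n-1}{n-2},\qquad N=\tfrac{n+2}{n-2},\qquad m=\tfrac{n-2}{2},\qquad L=-c_n\Delta+R_0 .$$
The metric $g=u^{4/(n-2)}g_0$ has scalar curvature $R_g=u^{-N}Lu$, so $R_g=f$ means
\begin{equation}\label{eq}
F(u):=Lu-fu^N=0,\qquad u>0 .
\end{equation}
The solutions are the critical points of $E(u)=\int_M\big(uLu-\frac{n-2}{n}fu^{N+1}\big)dV_{g_0}$. This functional decreases along the flow
\begin{equation}\label{flow}
\partial_tg=-(R_g-f)g,\qquad\text{that is,}\qquad \partial_tu^N=-\tfrac{n+2}{4}F(u).
\end{equation}

Amacha and Regbaoui \cite{AR} proved that \eqref{flow} has a global solution for every smooth $u_0>0$. Their convergence theorem \cite[Theorem 1.2]{AR} has two hypotheses on $f$. The first, (H1), asks for an open set $\Omega$ on which $L$ has positive first Dirichlet eigenvalue and outside which $f<0$. The second, (H2), is $\sup_\Omega f\le C_\Omega\inf_{M\setminus\Omega}|f|$. They then construct a supersolution $\bar u$ of \eqref{eq} and prove that the flow converges if $u_0\le\bar u$.

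Our purpose is to remove the restriction on $u_0$. Let $V(t)$ be the volume of $g(t)$. We say that the flow \emph{expands} if $V(t)\to\infty$. If \eqref{eq} has no solution, every flow expands (Lemma \ref{PS}). So we assume that \eqref{eq} is solvable, and we denote by $u_*$ its smallest solution (Lemma \ref{min}). The question is whether every flow which does not expand converges.

The answer depends on the critical points of $f$ in $\{f>0\}$. Let $W$ be the Weyl tensor. For $p\in M$ set
$$\nu(p)=\tfrac{n-2}{2}\quad\text{if } n\le10 \text{ or } W\equiv0 \text{ near } p,\qquad \nu(p)=4\quad\text{otherwise.}$$
We call $p$ \emph{ordinary} if $n\le10$, or $W\equiv0$ near $p$, or $W(p)\ne0$. A critical point $p$ has \emph{type} $\beta\ge3$ if, in normal coordinates,
$$f=f(p)+Q(x)+O(|x|^{\beta+1}),$$
where $Q$ is a homogeneous polynomial of degree $\beta$ and $\nabla Q(x)\ne0$ for $x\neq0$. In that case we introduce the conformal invariant
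$$\kappa(p)=\max\Big\{\frac{\Delta Q(\omega)}{(n-2)\beta\, Q(\omega)}\ :\ \omega\text{ is a critical point of }Q|_{\S^{n-1}},\ Q(\omega)<0\Big\},$$
with $\max\emptyset=-\infty$. A critical point $p$ with $f(p)>0$ is called \emph{repelling} or \emph{trapping} in the following cases.
$$\begin{array}{l|l|l}
&\text{repelling}&\text{trapping}\\ \hline
n\le5&\text{always}&\text{never}\\[1mm]
n=6&(\Delta f+2f^2u_*)(p)>0&(\Delta f+2f^2u_*)(p)<0\\[1mm]
n\ge7&\Delta f(p)>0&\Delta f(p)<0\\[1mm]
n\ge7,\ \text{type }\beta&p\text{ ordinary},\ \beta>\nu,\ \kappa<\frac{\beta-2}{\nu-2}&\kappa>\max\big(1,\frac{\beta-2}{\nu-2}\big)
\end{array}$$

Our main result is the following.

\begin{theo}\label{A}
Let $O\subset M$ be open, possibly empty, and suppose that every critical point of $f$ in $\{f>0\}\setminus O$ is repelling. Let $u$ be a solution of \eqref{flow} which does not expand and is bounded on $[0,\infty)\times O$. Then $g(t)$ converges in $C^\infty$ to a metric with scalar curvature $f$.
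\end{theo}

The case $O=M$ contains the theorem of \cite{AR}. The case $O=\emptyset$ needs no bound on $u_0$, and it describes the set of initial data for which the flow converges.

\begin{cor}\label{thr}
Suppose that \eqref{eq} is solvable and that all critical points of $f$ in $\{f>0\}$ are repelling. For every smooth $u_0>0$ there is $s^*\in(0,\infty]$ such that the flow starting at $su_0$ converges if $s\le s^*$ and expands if $s>s^*$. Moreover $s^*<\infty$ if and only if $\max f>0$.
\end{cor}

For the converse we use the condition

\medskip
\noindent{\bf (S)} \ there is a smooth $\bar u>0$ with $F(\bar u)\ge0$ and $F(\bar u)\not\equiv0$.
\medskip

\noindent When $f$ changes sign, (S) follows from (H1)--(H2): the supersolution of \cite{AR} is strict where $f=0$, by \cite[proof of Proposition 3.1]{AR}.

\begin{theo}\label{B}
Suppose that (S) holds and that $f$ has a trapping critical point $p$. Then there is a flow with bounded volume such that $\sup_Ou(t)\to\infty$ for every neighborhood $O$ of $p$.
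\end{theo}

Thus, under (S), if each critical point in $\{f>0\}$ appears in the table, all non-expanding flows converge \emph{if and only if} none of these points is trapping. Here is the simplest case.

\begin{cor}\label{rad}
Let $n\ge7$ and assume (S). Suppose that $f$ has only one critical point $p$ in $\{f>0\}$, that $p$ is ordinary, and that $f=f(p)-c|x|^\beta+O(|x|^{\beta+1})$ with $c>0$ and $\beta$ even. Then every non-expanding flow converges if and only if
$$\beta>\frac{(n-2)^2}{n+2}\quad\text{when } n\le10\text{ or }W\equiv0\text{ near }p,\qquad\quad \beta>\frac{4(n-2)}{n-4}\quad\text{otherwise.}$$
\end{cor}

The first exponent exceeds the order of flatness $(n-2)/2$ which appears in the elliptic problem \cite{MZ}. For maxima that are not radial, no order of flatness is sufficient. Indeed $Q=-(x_n^2+K|x'|^2)^{\beta/2}$ has $\kappa\ge(\beta-1+(n-1)K)/(n-2)$, so the point is trapping for large $K$. All these germs occur under (H1)--(H2): add a small positive constant to a function which is negative except at $p$.

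It remains to consider solvable $f$ for which (S) fails. Such functions exist (see the remark after Lemma \ref{min}), and for them the obstruction disappears in four more dimensions.

\begin{theo}\label{C}
Let $n\le9$. Suppose that \eqref{eq} is solvable and that (S) fails. Then every non-expanding flow converges in $C^\infty$ to $u_*$, whatever the critical points of $f$ are. The conclusion of Corollary \ref{thr} also holds.
\end{theo}

The table can be understood as follows. After a change of time, a bubble with center $a$ and size $\e$ moves approximately according to
$$a'=\nabla f(a),\qquad \e'/\e=\tfrac{1}{n-2}\Delta f(a)+c\,\e^{\nu-2},\qquad c>0 .$$
If $a$ approaches $p$ in a direction realizing $\kappa$ and the last term is dropped, then $\e\approx|a|^\kappa$. Dropping that term is consistent when $\kappa(\nu-2)>\beta-2$.

The table is not exhaustive. It omits the cases of equality. For $n\ge7$ it also omits points with $\Delta f=0$ which have no type, points of type $\beta\le\nu$ with $\kappa\le1$, and non-ordinary points of finite type which are not trapping. We do not decide these cases, nor whether the bound $n\le9$ in Theorem \ref{C} is optimal.

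The closest earlier work is due to Mayer, and concerns a related flow with positive Yamabe invariant, $f>0$ and $n\le5$. In \cite{M1} he derives equations for the motion of bubbles and obtains convergence from ordered sums of logarithms of their sizes, following Bahri \cite{Ba}. In \cite{M2} he finds, for $n=5$, flow lines which concentrate while drifting to a quartic maximum. We use both ideas. That a positive weak limit opposes concentration when $n\le5$ is known from \cite{Br,M1,MZ}, and our contribution lies in dimensions $n\ge6$. For the special role of dimension six in elliptic problems see \cite{RV}. Concentrating solutions of other Yamabe type flows are constructed in \cite{KM,CM}. Our notion of type is modeled on the flatness condition of Li \cite{Li}.

Section 2 contains estimates for flows which do not expand. In Section 3 we compute the motion of the bubbles. Theorems \ref{A} and \ref{C} are proved in Section 4, and Theorem \ref{B} in Section 5.

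\section{Flows with bounded volume}

We write $2^*=N+1$ and $2_*=\frac{2n}{n+2}$. The symbol $\|\cdot\|$ is the $H^1$ norm, except that $\|F\|$ is the $H^{-1}$ norm of $F(u)$. Integrals are taken with respect to $g_0$ unless stated otherwise. We omit the index of sequences and pass to subsequences freely.

We use three facts from \cite[Proposition 2.1, (2.2), proof of Proposition 3.2]{AR}. First,
$$u\ge\min(C_0,\min u_0),\qquad C_0=(\min|R_0|/\max|f|)^{m/2}.$$
Second, $\frac{d}{dt}E=-m\mathcal D$, where $\mathcal D=\int(R_g-f)^2dV_g$. Third, \eqref{flow} obeys the comparison principle. H\"older's inequality and the identity $\partial_tu^{n/(n-2)}=-\frac n4(R_g-f)u^{n/(n-2)}$ give
\begin{equation}\label{slow}
\|F\|\le CV^{1/n}\mathcal D^{1/2},\qquad \|u(t')-u(t)\|_{2^*}^{2^*}\le C\int_t^{t+1}\mathcal D\quad(t\le t'\le t+1).
\end{equation}
Since $V'=\frac n2\int(f-R_g)dV_g$, we also have
\begin{equation}\label{vol}
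V'=\tfrac{n}{n-2}\Big(\int uLu-\tfrac n2E(u)\Big).
\end{equation}

\begin{lem}\label{PS}
Suppose that $V$ is bounded along a sequence $t\to\infty$. Then $\int_0^\infty\mathcal D<\infty$. Along this sequence $u(t)$ is bounded in $H^1$ and $\|F\|\to0$. Every weak limit $w$ solves \eqref{eq}, and $E(w)\le\lim E(u(t))$.
\end{lem}

\begin{proof}
The energy is bounded below along the sequence. This gives the bounds on $\int\mathcal D$ and on $\|u\|$. Choose $t'\in[t,t+1]$ with $\mathcal D(t')\to0$, and put $u'=u(t')$. By \eqref{slow}, $\|u-u'\|_{2^*}\to0$ and $F(u')\to0$. Hence
$$c_n\|\nabla(u-u')\|_2^2=E(u)-E(u')-2\langle F(u'),u-u'\rangle+o(1)\to0,$$
and $F(u)\to0$. A weak limit is a positive weak solution, so it is smooth. The last assertion follows from $E(u)=\frac2n\int uLu+\frac{n-2}{n}\langle F(u),u\rangle$ and lower semicontinuity.
\end{proof}

\begin{prop}\label{bdd}
For every $A$ there is $C_A$ such that every non-expanding flow with $E(u_0)\le A$ satisfies $V(t)\le C_A$ for all $t$.
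\end{prop}

\begin{proof}
Assume first that also $\int_0^\infty\mathcal D\le A$. If the bound fails, there is a sequence of such flows and of times $t$ with $V(t)\to\infty$. We may assume $V'(t)\le1$: otherwise move forward to the first time when this holds, which exists because the flow does not expand. By \eqref{vol}, $\int uLu\le C$. Hence $\rho=\|u\|_2\to\infty$, and $u/\rho$ converges weakly in $H^1$ to some $z\ge0$ with $\|z\|_2=1$ and $\int zLz\le0$.

Choose $t'\in[t,t+1]$ with $\mathcal D(t')\le A$. By \eqref{slow}, $u(t')/\rho\to z$ in $L^N$, and $\|F(u(t'))\|\le C\rho^{2/(n-2)}=o(\rho^N)$. Testing with smooth functions gives $fz^N=0$. Let $w$ be a solution of \eqref{eq}. Then
$$0\ge\int zLz=c_n\int w^2|\nabla(z/w)|^2+\int fw^{N-1}z^2=c_n\int w^2|\nabla(z/w)|^2 .$$
So $z$ is a positive multiple of $w$ and $f\equiv0$. This is impossible, since $R_0<0$.

In general, apply this case to the stationary flow $w$ given by Lemma \ref{PS}. We get $E(w)\ge-C$, so $\int_0^\infty\mathcal D$ is bounded in terms of $A$.
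\end{proof}

In particular, a non-expanding flow is bounded in $H^1$ and satisfies
\begin{equation}\label{L2}
\|F\|\to0,\qquad \int_0^\infty\|F\|^2dt<\infty .
\end{equation}

\begin{prop}\label{reg}
If the functions $u(t)^{2^*}$ are uniformly integrable, the flow converges in $C^\infty$ to a solution of \eqref{eq}.
\end{prop}

\begin{proof}
For $q\ge2^*$ put $z=u^{(q-N+1)/2}$. Multiplying \eqref{flow} by $qu^{q-N}$ and using $u\ge c$, we get
$$\frac{d}{dt}\int u^q+\int u^q+c\|z\|^2\le Cq\int u^{N-1}z^2,$$
with $c,C$ independent of $q$. By uniform integrability and Sobolev's inequality, the right side is at most $c\|z\|^2+C_q$. Hence each $M_q=\sup_t\|u\|_q$ is finite.

In particular $\|u^{N-1}\|_n\le C$. The right side is therefore at most $Cq\|z\|_{2n/(n-1)}^2\le c\|z\|^2+Cq^b(\int u^{q/2})^2$, with $b=b(n)$. Thus $M_q\le\max(\|u_0\|_q,(Cq^b)^{1/q}M_{q/2})$, and iteration shows that $u$ is bounded. The Krylov--Safonov and Schauder estimates now give uniform $C^k$ bounds. Convergence follows from Simon's theorem \cite{Si}, as in \cite{AR}.
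\end{proof}

\begin{lem}\label{min}
If \eqref{eq} has a positive supersolution, it has a smallest solution $u_*$. Let $g_*$ be the corresponding metric, and let $\lambda_1$ be the first eigenvalue of $\mathcal A=-c_n\Delta_{g_*}-(N-1)f$. If (S) holds, then $\lambda_1>0$. Otherwise $\lambda_1=0$ and $u_*$ is the only solution.
\end{lem}

\begin{proof}
By the maximum principle every supersolution is at least $C_0$. The flow starting at $C_0$ stays below all supersolutions, and by Proposition \ref{reg} it converges. Its limit is $u_*$.

For any $u>0$ put $h=u/u_*$ and $\phi=1-h^{1-N}$. This is the change of unknown used in \cite{KW}. From $R_g=h^{-N}(-c_n\Delta_{g_*}h+fh)$ we obtain
\begin{equation}\label{id}
R_g-f=\tfrac{1}{N-1}\mathcal A\phi-c_nNh^{-N-1}|\nabla h|_{g_*}^2 .
\end{equation}
Let $e>0$ be a first eigenfunction of $\mathcal A$. Suppose that $u\ne u_*$ is a supersolution. Then $\phi\ge0$, and either $R_g\not\equiv f$ or $h$ is not constant. Testing \eqref{id} with $e$ gives $\lambda_1>0$. Conversely, if $\lambda_1\neq0$, then $u_*(1+\delta\lambda_1e)$ is a strict supersolution for small $\delta>0$.
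\end{proof}

The first eigenvalue of $-(n-1)\Delta_g-R_g$ is positive for $g=g_0$, and negative if $\int R_gdV_g>0$. So it vanishes for some conformal metric $g$. Identity \eqref{id}, with this metric in place of $g_*$, shows that (S) fails for $f=R_g$.

\section{Motion of the bubbles}

We use conformal normal coordinates \cite[Section 5]{LP}. For $a\in M$ there is a metric $g_a=\psi_a^{4/(n-2)}g_0$, depending smoothly on $a$, with $\psi_a(a)=1$ and $\nabla\psi_a(a)=0$. In its normal coordinates $x$ at $a$, with $r=|x|$,
$$\det g_a=1+O(r^{2n}),\qquad R_{g_a}=O(r^2),\qquad \Delta R_{g_a}(a)=-\tfrac16|W(a)|^2 .$$
These conditions determine $\psi_a$ up to order $2n-1$. So if $n\ge4$ and $W\equiv0$ near $p$, then $g_a=\delta+O(r^n)$ for $a$ near $p$. We choose the frames defining $x$ to depend smoothly on $a$, locally.

On $\R^n$ let
$$U_\e=(4n(n-1))^{m/2}\Big(\frac{\e}{\e^2+r^2}\Big)^m,\qquad z_0=\e\partial_\e U_\e,\qquad z_l=-\e\partial_{x_l}U_\e\quad(1\le l\le n).$$
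Put $U=U_1$ and $\Theta=\int U^{2^*}$. Then $-c_n\Delta U=U^N$, and
\begin{equation}\label{const}
\int U_\e^{N-1}z_lz_{l'}=\frac{m^2\Theta}{n+1}\delta_{ll'},\qquad\int r^2U^{2^*}=\frac{n\Theta}{n-2}.
\end{equation}
The form $\int(c_n|\nabla\zeta|^2-NU^{N-1}\zeta^2)$ on $\dot H^1(\R^n)$ has kernel spanned by the $z_l$. It is positive definite on the functions orthogonal to $U$ and the $z_l$ for the weight $U^{N-1}$ \cite{BE}.

With a fixed radial cut-off function $\chi$, and for $f(a)>0$, define
$$\varphi_{a,\e}=\psi_a\chi U_\e,\qquad Z^l_{a,\e}=\psi_a\chi z_l,\qquad B_{a,\e}=f(a)^{-m/2}\varphi_{a,\e}.$$
For parameters $(a_i,\e_i)$ we write $\varphi_i,Z_i^l,B_i$ and $\alpha_i=f(a_i)^{-m/2}$. A \emph{bubbling sequence} is a sequence of smooth positive functions such that
\begin{equation}\label{dec}
u=w_\infty+\sum_{i=1}^kB_i+o(1)\ \text{ in }H^1,\qquad \e_i\to0,\qquad \e_{ij}:=\Big(\frac{\e_i\e_j}{\e_i^2+\e_j^2+d(a_i,a_j)^2}\Big)^m\to0,
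\end{equation}
where $w_\infty$ solves \eqref{eq} and $a_i\to p_i\in\{f>0\}$.

Struwe's theorem \cite{St} states that a sequence with $u\ge c>0$, $\|u\|\le C$ and $\|F\|\to0$ has a subsequence of this form, with $k\ge0$. See \cite[Chapter 3]{DHR} for manifolds and \cite[Proposition 3.1]{MZ} for sign-changing $f$. The bubbles are exactly the concentrating rescalings along which $u$ has a nonzero weak limit. Thus $k$ is determined by the sequence. So are the $(a_i,\e_i)$, up to a permutation and a distance $o(1)$ in the metric $\e^{-2}(g_0+d\e^2)$.

After rescaling around $(a_i,\e_i)$, the map $(a,\e)\mapsto(\int u^NZ^l_{a,\e})_l$ converges in $C^1_{loc}$ to its Euclidean analogue. By \eqref{const} the latter has a nondegenerate zero. So there is a unique adjustment of the parameters, of size $o(1)$, after which
\begin{equation}\label{orth}
\int u^NZ_i^l=0\qquad(1\le i\le k,\ 0\le l\le n).
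\end{equation}
We always make this adjustment. By the implicit function theorem, these parameters vary smoothly if $u$ evolves by \eqref{flow}. A dot denotes their time derivative.

Put $\nu_i=\nu(p_i)$ and $\rho_i=d(a_i,p_i)$, and
$$\sigma_i=\e_i^2\rho_i^{\beta_i-2}+\e_i^{\nu_i},\qquad \sigma=\sum_i\sigma_i+\sum_{i\ne j}\e_{ij}.$$
Here we may always take $\beta_i=2$. We may also take $\beta_i$ to be the type of $p_i$, provided that $\e_i^{\beta_i}=o(\sigma_i)$. The letter $\RR$ denotes any quantity which is $o(\sigma)+O(\|F\|^2)$. Finally set
$$P_i^l=-\frac{2^*}{\Theta\alpha_i^N}\langle F(u),Z_i^l\rangle=O(\|F\|),\qquad I_{ij}=\frac{2^*N}{\Theta\alpha_i^N}\int\varphi_i^{N-1}Z_i^0B_j .$$

\begin{prop}\label{mod}
Along a bubbling sequence we have $\e_i^2|\nabla f(a_i)|^2=\RR$ and
\begin{equation}\label{P}
P_i^0=\frac{\e_i^2\Delta f(a_i)}{n-2}+\Gamma_i+\sum_{j\ne i}I_{ij}+\RR,\qquad P_i^l=\e_i\partial_lf(a_i)+O(\sigma)+\RR\quad(l\ge1),
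\end{equation}
where
$$\Gamma_i=A_nf(p_i)^{\frac{n+2}{4}}w_\infty(p_i)\,\e_i^m+A_n'f(p_i)|W(p_i)|^2\e_i^4 .$$
Here $A_n>0$ and $A_6=\frac12$, while $A_n'=0$ for $n\le9$ and $A_n'>0$ for $n\ge10$. Moreover $|\dot\e_i|+|\dot a_i|\le C\e_i\|F\|$ and, with $c_0=\frac{n+1}{2n}$,
\begin{equation}\label{ode}
\dot\e_i/\e_i=c_0P_i^0+\RR,\qquad \dot a_i/\e_i=c_0\e_i\nabla f(a_i)+O(\sigma)+\RR .
\end{equation}
\end{prop}

Note that $0<\Gamma_i\le C\e_i^{\nu_i}$, and that $\Gamma_i\ge c\e_i^{\nu_i}$ if $p_i$ is ordinary.

\begin{proof}
Put $X=\sum_i\e_i^2|\nabla f(a_i)|^2$, $r_i=d(a_i,\cdot)$ and $\hat U_i=(\e_i/(\e_i^2+r_i^2))^m$. Then $|Z_i^l|\le CB_i\le C\hat U_i$.

\smallskip
\emph{Step 1: one bubble.} We drop the index $i$. By conformal covariance, and since $U_\e$ and $z_0$ are radial,
$$L\varphi-\varphi^N=\psi_a^NR_{g_a}\chi U_\e+O(\e^m),\qquad LZ^0-N\varphi^{N-1}Z^0=\psi_a^NR_{g_a}\chi z_0+O(\e^m).$$
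For $l\ge1$ we have $LZ^l-N\varphi^{N-1}Z^l=O(\hat U)$. If $\nu>4$, then $W\equiv0$ near $p$ and all three expressions are $O(\e^m)$. Now $\|r^2\hat U\|_{2_*}=O(\e^4+\e^m|\log\e|)$ and $\|\hat U\|_{2_*}=O(\e^2+\e^m|\log\e|)$. In all cases, therefore,
\begin{equation}\label{geo}
\|L\varphi-\varphi^N\|_{2_*}^2+\|LZ^0-N\varphi^{N-1}Z^0\|_{2_*}^2=o(\e^\nu),\qquad \|LZ^l-N\varphi^{N-1}Z^l\|_{2_*}^2=O(\e^\nu).
\end{equation}
Likewise $\int(L\varphi-\varphi^N)Z^l=O(\e^\nu)$. For $l=0$ we expand $R_{g_a}$ to second order and average over spheres. This gives
$$-\int(L\varphi-\varphi^N)Z^0=c|W(p)|^2\e^4+o(\e^\nu),$$
where $c=\frac1{6n}\int r^2U^2$ if $n\ge10$, and where we may take $c=0$ if $n\le9$.

Next write $f-f(a)=\nabla f(a)\cdot x+\frac12\nabla^2f(a)(x,x)+\mathcal T$. We have $|\mathcal T|\le Cr^3$ if $\beta=2$, and $|\mathcal T|\le C(\rho^{\beta-3}r^3+r^\beta)$ if $\beta\geq3$. Also $\int r^j\hat U^{2^*}=O(\e^j)+o(\e^m)$. For $\beta\ge3$,
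$$\e^3\rho^{\beta-3}=(\e^2\rho^{\beta-2})^{\frac{\beta-3}{\beta-2}}(\e^\beta)^{\frac1{\beta-2}}=o(\sigma).$$
Hence $\int|\mathcal T|\hat U^{2^*}=o(\sigma)$, and
\begin{equation}\label{ferr}
\|(f-f(a))\hat U^N\|_{2_*}^2\le C\int(f-f(a))^2\hat U^{2^*}=O(X)+o(\sigma).
\end{equation}
By parity and \eqref{const},
$$\frac{2^*}{\Theta}\int(f-f(a))\varphi^NZ^l=o(\sigma)+\begin{cases}\e^2\Delta f(a)/(n-2),&l=0,\\ \e\,\partial_lf(a),&l\ge1.\end{cases}$$
We have $F(B)=\alpha(L\varphi-\varphi^N)-\alpha^N(f-f(a))\varphi^N$. So $\|F(B)\|_{2_*}^2=O(X)+o(\sigma)$, and $\langle F(B),Z^l\rangle$ produces the terms of \eqref{P} which contain $\Delta f$, $W$ and $\partial_lf$.

\smallskip
\emph{Step 2: interactions.} The solution $w_\infty$ may be degenerate. Let $\Pi$ be the $L^2$ projection onto the kernel of $F'(w_\infty)$, so that $F'(w_\infty)+\Pi$ is invertible. The inverse function theorem gives functions $w\to w_\infty$ in $C^2$ such that
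$$F(w)=\Pi v,\qquad v:=u-w-\sum_iB_i .$$
Note that $\|v\|\to0$. Put $B_0=w$ and $\hat U_0=1$, and
$$S=\sum_{j\geq0}B_j,\qquad T_i=S-B_i,\qquad J=S^N-\sum_{j\ge0}B_j^N,\qquad \mathcal H_s=\sum_{0\le j\ne j'\le k}\hat U_j^{2^*-s}\hat U_{j'}^s .$$
For $1\le s<\frac{n}{n-2}$ and $j,j'\ge1$, we have the standard estimate $\int\hat U_j^{2^*-s}\hat U_{j'}^s\le C\e_{jj'}^s$ (see \cite{Ba}). If one index is $0$ and the other is $i$, the integral is $O(\e_i^{ms})$. Thus $\int\mathcal H_s\le C\sigma^s$. Fix $s=1+\frac1n$.

Let $b_1\ge b_2$ be the two largest of $B_0,\dots,B_k$ at a given point. According as $B_i=b_1$ or $B_i\le b_2$, Taylor's formula or a direct bound gives
$$|J|+|S^{N-1}-B_i^{N-1}|B_i\le Cb_1^{N-1}b_2,\qquad |J-NB_i^{N-1}T_i|B_i\le C(b_1^{N-1}b_2^2+b_1b_2^N)\le C\mathcal H_s .$$
Since $(b_1^{N-1}b_2)^{2_*}\le b_1^Nb_2\le C\mathcal H_1$, it follows that
\begin{equation}\label{int}
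\|J\|_{2_*}^2+\|(S^{N-1}-B_i^{N-1})B_i\|_{2_*}^2+\int|J-NB_i^{N-1}T_i|B_i=o(\sigma).
\end{equation}

Let $i\neq j$ be positive indices and let $\eta>0$. Distinguishing whether $\max(\hat U_i,\hat U_j)$ is large or not, we get $\hat U_i\hat U_j\le\eta\mathcal H_1+C_\eta\mathcal H_s$. Distinguishing whether $r_j\le\eta$ or not, we get $r_j\hat U_j^N\hat U_i\le\eta\mathcal H_1+C_\eta\hat U_i\hat U_j$. Hence $\int(\hat U_j+r_j\hat U_j^N)\hat U_i=o(\sigma)$. In particular $\langle F(B_j),Z_i^l\rangle=o(\sigma)$. Also $\langle F(w),Z_i^l\rangle=o(\e_i^m)$, because $F(w)\to0$ uniformly.

These estimates, together with $\int r_i\hat U_i^N=O(\e_i^{m+1})$ and $f(a_i)B_i^{N-1}=\varphi_i^{N-1}$, give
$$\langle F(S),Z_i^l\rangle=\langle F(B_i),Z_i^l\rangle-N\int\varphi_i^{N-1}Z_i^lT_i+o(\sigma).$$
The last integral is $O(\sigma)$. For $l=0$ it produces the $I_{ij}$ and the term
$$N\int\varphi_i^{N-1}Z_i^0w=m\,\e_i^mw_\infty(p_i)\int U^N+o(\e_i^m).$$
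Thus $A_n=\frac n\Theta\int U^N$. For $n=6$ we have $\Theta^{-1}\int U^2=\frac1{120}\cdot\frac{1/6}{1/60}=\frac1{12}$, so $A_6=\frac12$.

\smallskip
\emph{Step 3: the remainder.} Put $\mathcal N=u^N-S^N-NS^{N-1}v$. Then $\|\mathcal N\|_{2_*}=o(\|v\|)$. Moreover $|\mathcal N|\le CS^{N-2}v^2$ if $N\le2$, and $|\mathcal N|\le C(S^{N-2}v^2+|v|^N)$ if $N>2$. Hence $\int|\mathcal N|B_i\le C\|v\|^2$. With $\mathcal L=L-NfS^{N-1}+\Pi$, we have
\begin{equation}\label{lin}
\mathcal Lv=F(u)-\sum_{i\ge1}F(B_i)+fJ+f\mathcal N .
\end{equation}
In particular $\|F\|\to0$. We claim that for all $\zeta\in H^1$,
$$\|\zeta\|\le C\|\mathcal L\zeta\|_{H^{-1}}+C\sum_{i,l}\Big|\int\varphi_i^{N-1}Z_i^l\zeta\Big| .$$
If not, take $\zeta$ of norm one for which both terms tend to zero. Its weak limit lies in the kernel of $F'(w_\infty)+\Pi$, so it vanishes. The weak limit of $\e_i^m\zeta(\e_ix)$ solves $-c_n\Delta\zeta=NU^{N-1}\zeta$ and is orthogonal to the $z_l$, so it vanishes too. Therefore $\int S^{N-1}\zeta^2\le C\sum_j\int B_j^{N-1}\zeta^2\to0$. Now $\langle\mathcal L\zeta,\zeta\rangle\to0$ forces $\|\zeta\|\to0$, a contradiction.

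We have $\int B_i^NZ_i^l=O(\e_i^n)$ and $\int(S^N-B_i^N)\hat U_i=O(\sigma)$. So \eqref{orth} and \eqref{int} give $\int\varphi_i^{N-1}Z_i^lv=O(\sigma)+o(\|v\|)$. The claim and \eqref{lin} now yield
$$\|v\|^2=O(X)+\RR .$$

Finally,
$$\langle F(u)-F(S),Z_i^l\rangle=\int(LZ_i^l-NfS^{N-1}Z_i^l)v-\int f\mathcal NZ_i^l .$$
By \eqref{geo}, \eqref{ferr} and \eqref{int}, this is $O(X)+\RR$ for $l=0$, and $O(X+\sigma)+\RR$ for $l\ge1$. We have thus proved \eqref{P} up to an error $O(X)$. Its second formula gives $X^{1/2}\le C(\|F\|+\sigma+X)$. Hence $X=\RR$, and \eqref{P} follows.

\smallskip
\emph{Step 4: the time derivatives.} Put $\mathsf D_0=\e\partial_\e$ and $\mathsf D_l=\e\partial_{a_l}$, and let $\vartheta=(\dot\e_i,\dot a_i)/\e_i$. Differentiating \eqref{orth} gives
$$\sum_{l'}\vartheta_{l'}\int u^N\mathsf D_{l'}Z_i^l=\tfrac{n+2}{4}\langle F(u),Z_i^l\rangle .$$
Since $\partial_{a_l}x_j=-\delta_{jl}+O(r)$, the function $\mathsf D_{l'}Z_i^l$ differs by $O(\e_i\hat U_i)$ from $\psi_a\chi$ times its Euclidean counterpart. By \eqref{const},
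$$\int u^N\mathsf D_{l'}Z_i^l=-\frac{Nm^2\Theta\alpha_i^N}{n+1}\delta_{ll'}+O(\|v\|+\sigma+\e_i).$$
Hence $\vartheta=c_0P_i+O((\|v\|+\sigma+\e_i)|P_i|)$. Clearly $(\|v\|+\sigma)|P_i|=\RR$. By \eqref{P}, $\e_i|P_i|\le C\e_i^2|\nabla f(a_i)|+\RR$. The quantity $\e_i^2|\nabla f(a_i)|$ is $O(X)$ if $p_i$ is not critical, and it is $O(\e_i^2\rho_i^{\beta_i-1})=o(\sigma)$ if $p_i$ is critical. This proves \eqref{ode}.
\end{proof}

We say that the bubble $i$ \emph{sits on} the bubble $j$ if $\e_i/\e_j\to0$ and $d(a_i,a_j)=O(\e_j)$.

\begin{lem}\label{wt}
There is $K_0=K_0(M,g_0)$ with the following property. Let $d_i$ be weights lying between two positive constants, with $d_i\ge K_0d_j$ whenever $i$ sits on $j$. Then
$$\sum_{i\ne j}d_iI_{ij}\ge c\sum_{i\ne j}\e_{ij}-o(\sigma).$$
\end{lem}

\begin{proof}
We always have $|I_{ij}|\le C\alpha_j\alpha_i^{-N}\e_{ij}$. Suppose that $j$ does not sit on $i$. Then $\e_i=o(\ell)$, where $\ell=\e_j+d(a_i,a_j)$, and $\e_{ij}$ is comparable to $\e_i^m\hat U_j(a_i)$.

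On $\{r_i\le\ell/2\}$ we have $|\varphi_j-\varphi_j(a_i)|\le C\hat U_j(a_i)r_i/\ell$. On the complement,
$$\int_{r_i\ge\ell/2}\hat U_i^N\hat U_j\le C\e_i^{m+2}\e_j^m\int_{r_i\ge\ell/2}r_i^{-n-2}r_j^{2-n}\le C(\e_i/\ell)^2\e_{ij}.$$
Therefore
$$N\int\varphi_i^{N-1}Z_i^0\varphi_j=m\,\e_i^m\varphi_j(a_i)\int U^N+o(\e_{ij}).$$
Since $\varphi_j\ge c\hat U_j-C\e_j^m$, we get $I_{ij}\ge c\alpha_j\alpha_i^{-N}\e_{ij}-o(\sigma)$.

If neither bubble of a pair sits on the other, both terms of the pair have this lower bound. If $i$ sits on $j$, then $\alpha_i/\alpha_j\to1$, and $d_iI_{ij}$ absorbs $d_jI_{ji}$ when $K_0$ is large.
\end{proof}

\section{Long time behavior of the flow}

We call a repelling point \emph{flat} if it comes from the last line of the table. In the proof of Theorem \ref{A}, $\beta_i$ is the type of $p_i$ when $p_i$ is flat, and $\beta_i=2$ otherwise. This choice is allowed because $\beta>\nu$ at a flat point. Put
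$$\Lambda_i=\frac{\e_i^2\Delta f(a_i)}{n-2}+\Gamma_i .$$
If $p_i$ is not critical, or is repelling but not flat, then
\begin{equation}\label{good}
\Lambda_i\ge c\sigma_i+\RR .
\end{equation}
Indeed, in the first case $\e_i^2=\RR$. In the second case this follows from the table. For $n=6$ we use $\Lambda_i=\frac14\e_i^2\big((\Delta f+2f^2w_\infty)(p_i)+o(1)\big)$ and $w_\infty\ge u_*$.

\begin{prop}\label{stat}
Consider a bubbling sequence with $k\ge1$ in which each $p_i$ is non-critical or repelling. Then
$$\sigma+\sum_i\e_i|\nabla f(a_i)|\le C\|F\| .$$
\end{prop}

\begin{proof}
By \eqref{P}, $\e_i|\nabla f(a_i)|\le C(\|F\|+\sigma)$. At a flat point $|\nabla f(a_i)|\ge c\rho_i^{\beta-1}$, so
$$\e_i^2\rho_i^{\beta-2}=(\e_i\rho_i^{\beta-1})^{\frac{\beta-2}{\beta-1}}(\e_i^\beta)^{\frac1{\beta-1}}=o(\|F\|+\sigma).$$
With \eqref{good}, this shows that $\Lambda_i\ge c\sigma_i-o(\|F\|+\sigma)$ for every $i$. Order the bubbles by decreasing size. Lemma \ref{wt} then gives
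$$C\|F\|\ge\sum_iK_0^iP_i^0\ge c\sigma-o(\|F\|+\sigma).\qedhere$$
\end{proof}

\begin{prop}\label{track}
Consider a non-expanding flow whose weak limits, as $t\to\infty$, form a precompact subset $\mathcal S$ of $H^1$. Then there are $k\ge0$ and smooth functions $(a_i(t),\e_i(t))$, $1\le i\le k$, defined for large $t$, with the following property. Every sequence $t\to\infty$ has a subsequence along which \eqref{dec} and \eqref{orth} hold with these parameters. If $k=0$, the flow converges.
\end{prop}

\begin{proof}
The $H^1$ bound gives $k\le k_0$ and $f(p_i)\ge2c_1>0$ in every decomposition \eqref{dec} of the flow. For $k\le k_0$, let $\delta_k(t)$ be the infimum of
$$\Big\|u(t)-w-\sum_{i=1}^kB_i\Big\|+\sum_i\e_i+\sum_{i\ne j}\e_{ij}$$
over $w\in\overline{\mathcal S}$ and over all parameters with $f(a_i)\ge c_1$. These functions are continuous. By \eqref{L2} and Struwe's theorem, $\min_k\delta_k(t)\to0$.

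Since $\overline{\mathcal S}$ is compact and the number of bubbles is unique, two different $\delta_k$ cannot tend to zero along the same sequence. By connectedness of half-lines, there is a single $k$ with $\delta_k(t)\to0$.

For each large $t$ take almost minimizing parameters, and adjust them so that \eqref{orth} holds. By the uniqueness statements preceding \eqref{orth}, the resulting unordered set coincides locally in $t$ with its smooth continuation. It can therefore be labeled smoothly. If $k=0$, the flow is precompact in $H^1$, and Proposition \ref{reg} applies.
\end{proof}

We shall often use the following remark. If every sequence $t\to\infty$ has a subsequence along which $A(t)\le CB(t)$ for some $C$, where $B\geq0$, then this inequality holds for all large $t$ with a single $C$.

The next lemma gives a substitute for $\log\e$ near a flat point.

\begin{lem}\label{lyap}
Let $p$ be flat. There is a smooth function $\Phi(a,\e)$, defined for $a$ near $p$ and $0<\e\le1$, such that
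\begin{equation}\label{phi}
c\le\e\partial_\e\Phi\le C,\qquad \Phi\le c\log\e,\qquad \sup_a\e|\nabla_a\Phi|\to0\ \text{ as }\e\to0 .
\end{equation}
Moreover, along any bubbling sequence with $p_i=p$, we have at $(a_i,\e_i)$
\begin{equation}\label{gain}
(\e\partial_\e\Phi)\Lambda_i+\e_i^2\langle\nabla_a\Phi,\nabla f\rangle\ge c\sigma_i .
\end{equation}
\end{lem}

\begin{proof}
In normal coordinates at $p$ write $a=\rho\omega$ with $|\omega|=1$. Let $\nabla_SQ$ be the gradient of $Q$ on the unit sphere. Then
$$\nabla f(a)=\rho^{\beta-1}\big(\beta Q(\omega)\omega+\nabla_SQ(\omega)+O(\rho)\big),\qquad Q^2+|\nabla_SQ|^2\ge c .$$
For small $\rho$, the function $q(a)=(1+\rho)Q(\omega)$ therefore satisfies
$$\langle\nabla q,\nabla f\rangle\ge\rho^{\beta-2}\big(\tfrac12|\nabla_SQ|^2+\beta\rho Q^2-C\rho^2\big)\ge\tfrac14\rho^{\beta-2}|\nabla_SQ|^2 .$$
Choose $\gamma$ with $\max(1,\kappa)<\frac1\gamma<\frac{\beta-2}{\nu-2}$. Then choose $K$ so large that
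$$\mathcal G(\omega):=\frac{\Delta Q(\omega)}{n-2}+\frac{e^{KQ(\omega)}-1}{\gamma}\beta Q(\omega)>0\qquad\text{wherever }\nabla_SQ(\omega)=0 .$$
This is possible because $|Q|\ge c$ at these points. As $K\to\infty$, $\mathcal G$ tends uniformly to $+\infty$ at those with $Q>0$. At those with $Q<0$ its limit is at least $\beta|Q|(\frac1\gamma-\kappa)$.

Let $\theta$ be a smooth function with $\theta=0$ on $(-\infty,0]$, $0\le\theta'\le1$, and $\theta'=1$ on $[1,\infty)$. Define
$$\Phi(a,\e)=\log\e-\frac{b-1}{\gamma}\,\theta(s),\qquad b=e^{-Kq(a)},\qquad s=\log(\rho/\e^\gamma).$$
Then $\e\partial_\e\Phi=1+(b-1)\theta'$ lies between $1$ and $b$, and $\Phi(a,1)=0$. The gradient $\nabla_a\Phi$ vanishes for $s\le0$, and is otherwise bounded by $C(1+s)/\rho\le C\e^{-\gamma}$. This gives \eqref{phi}.

Suppose first that $s$ is bounded above along the sequence. Then the terms of \eqref{gain} containing $\Delta f$ and $\nabla f$ are $O(\e^2\rho^{\beta-2})=O(\e^{2+\gamma(\beta-2)})=o(\e^\nu)$. So $\Gamma_i$ dominates, and \eqref{gain} holds.

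Suppose next that $s\to+\infty$. Then $\theta'=1$, and the left side of \eqref{gain} is at least
$$b\Gamma_i+b\,\e^2\rho^{\beta-2}\Big(\mathcal G(\omega)+\frac{K\theta(s)}{4\gamma}|\nabla_SQ(\omega)|^2+o(1)\Big).$$
If $\omega$ tends to a zero of $\nabla_SQ$, the bracket is at least $c$ by the choice of $K$. Otherwise it tends to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The weak limits of the flow are solutions of \eqref{eq}, bounded in $H^1$ and uniformly bounded on $O$. A sequence of them cannot develop bubbles: the points $p_i$ would lie outside $O$, and Proposition \ref{stat} would give $\sigma=0$. So Proposition \ref{track} applies. Suppose that $k\ge1$. All accumulation points of the $a_i(t)$ lie outside $O$.

By Propositions \ref{mod} and \ref{stat}, $|\nabla f(a_i)||\dot a_i|\le C\|F\|^2$, which is integrable in time. A flat point is an isolated critical point. Hence $a_i(t)$ crosses any given small annulus around it only finitely many times. So either $a_i(t)$ converges to a flat point, or it accumulates at none. In the first case let $\Phi_i$ be the function of Lemma \ref{lyap}, and in the second let $\Phi_i=\log\e$.

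Put $\Phi_i(t)=\Phi_i(a_i(t),\e_i(t))$ and $b_i=\e\partial_\e\Phi_i$. By \eqref{P}, \eqref{ode} and \eqref{good}--\eqref{gain}, along subsequences,
\begin{equation}\label{dphi}
\dot\Phi_i\ge c\sigma_i+c_0b_i\sum_{j\ne i}I_{ij}+\RR .
\end{equation}
Here the error $O(\sigma)$ in $\dot a_i/\e_i$ has been multiplied by $\e_i|\nabla_a\Phi_i|=o(1)$.

Fix $K_1\ge K_0\sup b_i/\inf b_j$ with $K_1>1$, and define
$$\Psi(t)=\min_\pi\sum_iK_1^{\pi(i)}\Phi_i(t),$$
where $\pi$ runs over the permutations of $\{1,\dots,k\}$. This function is locally Lipschitz, and $\Psi(t)\to-\infty$. Wherever it is differentiable, $\Psi'=\sum_iK_1^{\pi(i)}\dot\Phi_i$ for any minimizing $\pi$.

Suppose that $i$ sits on $j$ along a sequence. Then $p_i=p_j$, so $\Phi_i$ and $\Phi_j$ are the same function of $(a,\e)$. By \eqref{phi},
$$\Phi_i(t)\le\Phi_j(t)-c\log(\e_j/\e_i)+o(1)<\Phi_j(t).$$
Hence $\pi(i)>\pi(j)$, and Lemma \ref{wt} applies to the weights $K_1^{\pi(i)}b_i$. From \eqref{dphi} we obtain $\Psi'\ge c\sigma+\RR$. Therefore $\Psi'\ge-C\|F\|^2$ for almost all large $t$. By \eqref{L2}, $\Psi$ is bounded below, which is a contradiction. Thus $k=0$ and the flow converges.
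\end{proof}

\begin{proof}[Proof of Corollary \ref{thr}]
Consider the set of $s$ for which the flow starting at $su_0$ does not expand. By comparison, it is an interval containing all $s$ with $su_0\le u_*$. It is closed in $(0,\infty)$, by Proposition \ref{bdd} and continuous dependence on the initial data. On this interval the flow converges, by Theorem \ref{A}.

If $f\le0$, all large multiples of $u_*$ are supersolutions, so $s^*=\infty$. If $\max f>0$, let $\zeta$ be a high power of a cut-off function supported in $\{f>0\}$, so that $|L\zeta|\le C\zeta^{1/N}$. Then $y=\int u^N\zeta$ satisfies $y'\ge cy-Cy^{1/N}$. So the flow expands when $s$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A} we may assume $6\le n\le9$. By Lemma \ref{min}, $\lambda_1=0$ and $u_*$ is the only weak limit. So Proposition \ref{track} applies, and we suppose that $k\ge1$. We use $h,\phi,e$ from the proof of Lemma \ref{min}, and we integrate with respect to $g_*$. Note that $h\to1$ in $L^2$. Put
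$$G=\int h^{-N-1}|\nabla h|^2,\qquad Y=\int e\log h .$$
Let $X$ and $\bar\phi$ be the mean values of $\log h$ and $\phi$. Then $G$ is bounded, and $X,Y,\bar\phi\to0$.

We first prove that $\int_t^\infty G\le C/t$. Since $\partial_t\log h=-\frac m2(R_g-f)$ and $\mathcal Ae=0$, identity \eqref{id} gives $Y'\ge cG$. In particular $Y\le0$. By the Sobolev--Poincar\'e inequality, $\|\phi-\bar\phi\|_{2^*}^2\le CG$. Hence, for large $t$,
\begin{equation}\label{meas}
|\{h\ge2\}|\le CG^{\frac n{n-2}} .
\end{equation}
Define $\bar h$ by $\bar\phi=1-\bar h^{1-N}$. On $\{h\le2\}$, $\log h$ is a Lipschitz function of $\phi$. On $\{h\ge2\}$ we use \eqref{meas} and the Cauchy--Schwarz inequality. We find $\|\log h-\log\bar h\|_1\le C\sqrt G$. Thus
$$|Y|\le C(|X|+\sqrt G),\qquad \bar\phi=(N-1+o(1))X+O(\sqrt G).$$
Now $\int f<0$, because $\lambda_1=0$ and the constants are not eigenfunctions of $\mathcal A$. Integrating \eqref{id} therefore gives $X'=-c\bar\phi+O(\sqrt G)$ with $c>0$. It follows that $(X^2)'\le-cX^2+CG$. For small $\eta>0$, the function $\mathcal Y=\eta X^2-Y\ge0$ then satisfies
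$$\mathcal Y'\le-c(G+X^2)\le-c'\mathcal Y^2 .$$
Hence $\mathcal Y\le C/t$, and $\int_t^\infty G\le C/t$.

Next we prove that $\e_i^m\le CG$. We have $\partial_t(R_g-f)=(n-1)\Delta_g(R_g-f)+R_g(R_g-f)$ by \cite[(2.1)]{AR}. The maximum principle gives $R_g\ge-C$, so $-\Delta u+C_1u^N\ge0$ for some $C_1$. Write $\e=\e_i$ and $r=r_i$. The function $\min(u,\e^{-m})$ is a supersolution of $-\Delta+C_1\e^{-2}$. By \eqref{dec} and the weak Harnack inequality, $u\ge c\,\e^{-m}$ on $\{r\le\e\}$.

Let $\underline u=c_1\e^m(r^{2-n}+\e r^{1-n})$ with $c_1$ small. On the annulus $\{\e\le r\le\sqrt\e\}$ we have
$$\Delta\underline u\ge c_1\e^{m+1}r^{-n-1}\ge C_1\underline u^N,$$
and $\underline u\le u$ on its boundary. So $u\ge\underline u$ on the annulus. Hence $h\ge2$ on a ball of radius $c\sqrt\e$, and \eqref{meas} gives $\e^m\le CG$.

Since $2\le m<4$, H\"older's inequality gives $\int_t^{2t}\e_i^2\le Ct^{1-4/m}$. Summing over dyadic intervals, we get $\int^\infty\e_i^2dt<\infty$.

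Now define $\Psi$ as in the proof of Theorem \ref{A}, with $\Phi_i=\log\e$ and $\beta_i=2$ for all $i$. Proposition \ref{mod} and Lemma \ref{wt} give $\Psi'\ge-C(\|F\|^2+\sum_i\e_i^2)$. This contradicts $\Psi\to-\infty$. So $k=0$ and the flow converges. The proof of Corollary \ref{thr} applies without change.
\end{proof}

\section{Flows which concentrate}

In this section (S) holds and $p$ is trapping. By Lemma \ref{min}, $F'(u_*)$ is positive definite. We consider positive functions
$$u=u_*+B_{a,\e}+v$$
which satisfy \eqref{orth}. We shall use coordinates $(y,\tau)$ for $(a,\e)$, where $y$ is a vector and $\tau$ has one or two components. Let $\Sigma_H=\{|y|\le3,\ \tau_j\le-H\}$. The coordinates will be such that $(a,\e)\to(p,0)$ uniformly on $\Sigma_H$ as $H\to\infty$.

\begin{prop}\label{coord}
There are such coordinates, an invertible symmetric matrix $\mathsf A$, numbers $\lambda_j>0$ and a positive continuous function $\varsigma(y,\tau)$ with the following property. For each $\eta>0$ there is $C_\eta$ such that
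\begin{equation}\label{red}
|\dot y-\varsigma\mathsf Ay|+\sum_j|\dot\tau_j+\lambda_j\varsigma|\le\eta\varsigma+C_\eta\|F\|^2
\end{equation}
whenever $(a,\e)\in\Sigma_H$, and $\|v\|$ and $1/H$ are small enough.
\end{prop}

\begin{proof}
Arguing by contradiction, it suffices to bound the left side by $o(\varsigma)+O(\|F\|^2)$ along sequences with $\|v\|\to0$ and $H\to\infty$. These are bubbling sequences, so Proposition \ref{mod} applies. We use normal coordinates at $p$.

Suppose first that $p$ comes from the second or third line of the table. Take $\beta=2$ and $\varsigma=c_0\e^2$. Then, for some $\lambda>0$,
$$\dot\e/\e=-\varsigma(\lambda+o(1))+O(\|F\|^2),\qquad \dot a=\varsigma\big(\nabla^2f(p)a+O(|a|^2+\e)\big)+O(\e\|F\|^2).$$
Take $\tau=\log\e$ and $y=a/\e^\mu$, where $0<\mu<1$ is chosen so that $\mathsf A=\nabla^2f(p)+\mu\lambda I$ is invertible. Then \eqref{red} follows.

Suppose next that $p$ has type $\beta$. We may assume that $\kappa$ is attained at $e_n$. With $\lambda=-\beta Q(e_n)>0$, we have $\nabla Q(e_n)=-\lambda e_n$ and $\Delta Q(e_n)=-(n-2)\kappa\lambda$. Choose $\kappa'$ and $\mu$ with
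$$\max\big(1,\tfrac{\beta-2}{\nu-2}\big)<\kappa'<\kappa,\qquad 0<\mu<\min(1,\kappa'-1).$$
Write $a=\varrho\,(z,1)$ with $\varrho>0$ and $z\in\R^{n-1}$, and set
$$y=z/\varrho^\mu,\qquad \tau_1=\log\varrho,\qquad \tau_2=\log(\e/\varrho^{\kappa'}),\qquad \varsigma=c_0\e^2\varrho^{\beta-2}.$$
Since $\e\le\varrho^{\kappa'}$, we have $\e^\nu+\e^\beta=o(\varsigma)$. So we may use the type $\beta$ in Proposition \ref{mod}, and $\sigma$ is comparable to $\varsigma$. We obtain
$$\dot\e/\e=-\varsigma(\kappa\lambda+o(1))+O(\|F\|^2),\qquad \dot a/\varrho=\varsigma\big(\nabla Q(z,1)+o(\varrho^\mu)\big)+O(\varrho^\mu\|F\|^2).$$
Let $\mathsf Q$ be the Hessian of $z\mapsto Q(z,1)$ at $0$. Then
$$\dot z=\varsigma\big((\mathsf Q+\lambda I)z+o(\varrho^\mu)\big)+O(\varrho^\mu\|F\|^2).$$
Hence \eqref{red} holds with $\mathsf A=\mathsf Q+(1+\mu)\lambda I$, and with rates $\lambda$ for $\tau_1$ and $(\kappa-\kappa')\lambda$ for $\tau_2$. The matrix $\mathsf A$ is invertible for all but finitely many $\mu$.
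\end{proof}

The height of the bubble is a further unstable variable. Put
$$\alpha=f(p)^{-m/2},\qquad \xi=\alpha^{-N}\int u^N\varphi_{a,\e}-\Theta,\qquad E_p=E(u_*)+\tfrac2n\alpha^2\Theta .$$
We write $o_H(1)$ for quantities which tend to zero uniformly as $H\to\infty$.

\begin{lem}\label{amp}
For $(a,\e)\in\Sigma_H$, and for $\|v\|$ and $1/H$ small,
\begin{gather}
\dot\xi=f(p)\xi+o(\|v\|)+o_H(1),\label{xi}\\
c\|v\|^2-C\xi^2-o_H(1)\le E(u)-E_p\le C\|v\|^2+o_H(1).\label{en}
\end{gather}
\end{lem}

\begin{proof}
Let $S=u_*+B_{a,\e}$. By Steps 1 and 2 of Proposition \ref{mod}, $F(S)=o_H(1)$ in $H^{-1}$. Expanding in $v$, and with errors $o(\|v\|)+o_H(1)$, we have
$$\xi=\frac N\alpha\int\varphi^Nv,\qquad\langle F(u),\varphi\rangle=(1-N)\int\varphi^Nv,\qquad\int\varphi^{N-1}Z^lv=0 .$$
By \eqref{orth}, $\int u^N\mathsf D_l\varphi=O(\e)$. Hence $\dot\xi=-\frac{n+2}4\alpha^{-N}\langle F(u),\varphi\rangle+O(\e)$, which gives \eqref{xi}.

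Next, $E(u)=E_p+\mathcal Q(v)+o(\|v\|^2)+o_H(1)$, where $\mathcal Q(v)=\int(vLv-NfS^{N-1}v^2)$. So \eqref{en} follows if we show, for large $H$ and all $\zeta\in H^1$, that
$$\mathcal Q(\zeta)\ge c\|\zeta\|^2-C\Big(\int\varphi^N\zeta\Big)^2-C\sum_l\Big(\int\varphi^{N-1}Z^l\zeta\Big)^2 .$$
If this fails, there is a sequence with $H\to\infty$, $\|\zeta\|=1$ and $\mathcal Q(\zeta)\le o(1)$, along which these integrals tend to zero. Let $\zeta_0$ be the weak limit of $\zeta$, and $\zeta_1$ that of $\e^m\zeta(\e x)$. Since $S^{N-1}-u_*^{N-1}-B^{N-1}\to0$ in $L^{n/2}$, lower semicontinuity gives
$$\langle F'(u_*)\zeta_0,\zeta_0\rangle+\int_{\R^n}\big(c_n|\nabla\zeta_1|^2-NU^{N-1}\zeta_1^2\big)\le0 .$$
The function $\zeta_1$ is orthogonal to $U$ and to the $z_l$. Hence $\zeta_0=0$ and $\zeta_1=0$. Then $\mathcal Q(\zeta)\le o(1)$ forces $\|\zeta\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
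We use a shooting argument of Wa\.zewski type. Let $y=y^++y^-$ be the decomposition along the positive and negative eigenspaces of $\mathsf A$. Fix $\eta$ much smaller than the $\lambda_j$ and the absolute values of the eigenvalues of $\mathsf A$. Then take $\delta$ small, and finally $H$ large.

The error $\|F\|^2$ in \eqref{red} is small only after integration in time. We therefore define $\tilde y$ by $\tilde y(0)=y(0)$ and
$$\dot{\tilde y}=\varsigma\mathsf Ay+\frac{\eta\varsigma}{\eta\varsigma+C_\eta\|F\|^2}\,(\dot y-\varsigma\mathsf Ay).$$
Then $|\dot{\tilde y}-\varsigma\mathsf Ay|\le\eta\varsigma$ and $|\dot{\tilde y}-\dot y|\le C_\eta\|F\|^2$.

Let $\mathcal B$ be the set of $\zeta=(\zeta_0,\zeta^+)$, with $\zeta_0\in\R$ and $\zeta^+$ in the positive eigenspace, such that $|\zeta|_\infty:=\max(|\zeta_0|,|\zeta^+|)\le\frac32$. For $\zeta\in\mathcal B$, consider the flow starting at
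$$u_0=u_*+\alpha(1+\delta\zeta_0/\Theta)^{1/N}\varphi_{a,\e},$$
where $(a,\e)$ has coordinates $y=\zeta^+$ and $\tau_j=-H-2$. Adjusting the parameters so that \eqref{orth} holds changes $y$ and $\tau$ by $o_H(1)$. Thus $\|v(0)\|\le C\delta$, and the vector $\mathcal Z(t)=(\xi/\delta,\tilde y^+)$ satisfies $\mathcal Z(0)=\zeta+o_H(1)$.

Let $T\in[0,\infty]$ be the first time at which $|\mathcal Z|_\infty\ge1$. The parameters can be continued as long as $\|v\|$ is small and $(a,\e)\in\Sigma_H$. While this is so and $t\le T$, the monotonicity of $E$, \eqref{en} and \eqref{slow} give
$$\|v\|\le C\delta,\qquad\int_0^t\|F\|^2\le C\delta^2,$$
with $C$ independent of $\delta$ and $H$. Consequently $|y-\tilde y|\le C\delta^2$, and
\begin{equation}\label{tau}
-C\int_0^t\varsigma-C\delta^2\le\tau_j(t)-\tau_j(0)\le-c\int_0^t\varsigma+C\delta^2 .
\end{equation}
Moreover $|\tilde y^-|$ has negative derivative whenever it equals $1$, so it stays below $1$. Thus the flow cannot leave the region before time $T$, and these estimates hold up to that time.

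By \eqref{xi}, $|\xi|$ has positive derivative when it equals $\delta$. Similarly $|\tilde y^+|$ has positive derivative when it equals $1$. So $T$ depends continuously on $\zeta$ wherever it is finite.

Suppose that $T<\infty$ on all of $\mathcal B$. Then $\zeta\mapsto\mathcal Z(T)$ is continuous and has no zero. On $\partial\mathcal B$ we have $T=0$, so there this map is within $o_H(1)$ of the identity. This contradicts Brouwer's theorem. Hence $T=\infty$ for some $\zeta$.

For this flow $\|v\|\le C\delta$ at all times, so the volume is bounded. If $\int_0^\infty\varsigma$ were finite, then $\tau$ would be bounded by \eqref{tau}, and $\varsigma$ would be bounded below. This is absurd. So $\tau_j\to-\infty$, which means that $a\to p$ and $\e\to0$. Since $|\xi|\le\delta$, we have $\int u^N\varphi_{a,\e}\ge c$. But $\varphi_{a,\e}\to0$ in $L^1$, and uniformly away from $p$. Therefore $\sup_Ou(t)\to\infty$ for every neighborhood $O$ of $p$.
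\end{proof}

\begin{proof}[Proof of Corollary \ref{rad}]
If $\beta=2$, then $\Delta f(p)<0$ and $p$ is trapping; both thresholds exceed $2$. If $\beta\ge4$, then $\kappa=\frac{\beta+n-2}{n-2}>1$. Put $\beta_*=\frac{\nu(n-2)}{n-\nu}$, so that $\beta_*>\nu$. The number $\kappa-\frac{\beta-2}{\nu-2}$ has the sign of $\beta_*-\beta$. So $p$ is repelling if $\beta>\beta_*$, and trapping if $\beta<\beta_*$.

Equality does not occur. For $\nu=m$ we have $\beta_*=\frac{(n-2)^2}{n+2}=n-6+\frac{16}{n+2}$, which is an integer only for $n=14$, and is then odd. For $\nu=4$ and $n\ge11$ we have $4<\beta_*<6$. The result follows from Theorems \ref{A} and \ref{B}.
\end{proof}

\end{document}
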